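\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\n}{\nabla}
\newcommand{\Hr}{H^1_r(\RN)}
\newcommand{\irn}{\int_{\RN}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf On the Schr\"odinger equation in $\RN$\\
with a Berestycki--Lions nonlinearity:\\
a short existence proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Azzollini \& Pomponio on the
existence of a positive radial solution of $-\Delta u+V(x)u=g(u)$ in $\RN$
under the Berestycki--Lions conditions. The classical mountain pass theorem
is applied once, to one explicit functional, and the resulting critical point
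already solves the equation. Neither the monotonicity trick nor a sequence of
approximating problems is needed.
\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{eq:V}
\left\{
\begin{array}{ll}
-\Delta u+V(x)u=g(u) & \hbox{in }\RN,\quad N\ge 3,\\
u>0,\quad u\in H^1(\RN),
\end{array}
\right.
\end{equation}
whose weak solutions correspond to critical points of the action
\[
I(u)=\frac12\irn\big(|\n u|^2+V(x)u^2\big)-\irn G(u),
\qquad G(s):=\int_0^s g(t)\,dt.
\]
For $V=0$, Berestycki \& Lions \cite{BL1} solved \eqref{eq:V} under the
following conditions, where $2^*=2N/(N-2)$:
\begin{itemize}
\item[({\bf g1})] $g\in C(\R,\R)$ is odd;
\item[({\bf g2})] $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-m<0$;
\item[({\bf g3})] $-\infty<\limsup_{s\to+\infty}g(s)/s^{2^*-1}\le0$;
\item[({\bf g4})] $G(\zeta)>0$ for some $\zeta>0$.
\end{itemize}
Azzollini \& Pomponio \cite{AP} kept these conditions and allowed a potential
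such that
\begin{itemize}
\item[({\bf V1})] $V\in C^1(\RN,\R)$, $V\ge0$ and $V\not\equiv0$;
\item[({\bf V2})] $\|(\n V(\cdot)\mid\cdot)^+\|_{N/2}<2S$;
\item[({\bf V3})] $V(x)\to0$ as $|x|\to\infty$;
\item[({\bf V4})] $V$ is radial.
\end{itemize}
Here $S$ is the best constant in the Sobolev inequality
$S\|u\|_{2^*}^2\le\|\n u\|_2^2$. The purpose of this paper is to give a
simpler proof of their main result, \cite[Theorem~1.1]{AP}.

\begin{theorem}\label{main}
Under ({\bf g1-4}) and ({\bf V1-4}), problem \eqref{eq:V} has a radial
solution.
\end{theorem}

The difficulty is that the hypotheses give no evident bound on the
Palais--Smale sequences of $I$. In \cite{AP} the action is split as $I=A-B$,
with $A$ coercive and $B\ge0$, and is embedded in the family $A-\lambda B$.
Jeanjean's form \cite{J} of Struwe's monotonicity trick, which rests on the
almost everywhere differentiability of the minimax level and on a localized
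deformation argument, leads to a critical point for almost every $\lambda$
near $1$. The Pohozaev identity bounds these points, and a second compactness
argument is carried out as $\lambda\to1$. Later work on radial inhomogeneous
equations \cite{I} also relies on the monotonicity trick.

Several other methods exploit dilations, but they do not apply directly under
({\bf V1-4}). The minimization arguments of \cite{BL1} and of Alves \cite{A}
scale away a multiplier, so they need an autonomous equation. Tang \& Chen
\cite{TC} minimize on the Pohozaev manifold, assuming that $V$ lies below its
limit at infinity and satisfies a monotonicity condition. The augmented
functional of Hirata, Ikoma \& Tanaka \cite{HIT} requires differentiating $I$
along dilations. Its recent use with a potential in \cite{HLLZ} assumes that
$(\n V(x)\mid x)$ is bounded, whereas ({\bf V2}) controls only the positive
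part of this function.

We work instead with the single functional
\[
J(u)=I(u)-\frac12\big[(A(u)-T)^+\big]^2,
\]
where $T$ is an explicit constant. The point is that the penalty is
\emph{subtracted}, which has two effects. First, $J(u)\to-\infty$ as
$\|u\|\to\infty$, so every Palais--Smale sequence is bounded. Second, at a
critical point the penalty enters the Pohozaev inequality with a favourable
sign, and this forces it to vanish; see \eqref{eq:key}. Thus the family of
functionals, the monotonicity trick and the limit $\lambda\to1$ all
disappear. Beyond basic facts on Sobolev spaces, we quote only the mountain
pass theorem, the compact embedding of radial functions and the strong
maximum principle.

Several ingredients are borrowed. The truncation and splitting of $g$, and
the use of Fatou's lemma on the noncompact part, go back to \cite{BL1}. A
monotone majorant similar to our $f$ appears in \cite{HIT}. The decomposition
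$I=A-B$ and the gradient bound drawn from ({\bf V2}) and the Pohozaev identity
are adapted from \cite{AP}. The penalty also has relatives. Cut-offs that
depend on a norm and turn out to be inactive occur in \cite{JL,ADP}, where
they tame one term of the functional. In \cite{A} the leading term is composed
with an increasing function, to make the functional coercive. Mountain pass
arguments whose outcome is an eigenvalue problem were developed by Schechter
\cite{Sc} and Tintarev \cite{T}. What is new here, as far as we know, is the
choice of $J$ and the estimate \eqref{eq:key}.

\begin{remark}
The proof uses neither the condition $V\not\equiv0$ nor the lower bound in
({\bf g3}). In particular it also gives a positive solution in the case $V=0$
of \cite{BL1}.
\end{remark}

\begin{center}
{\bf NOTATION}
\end{center}

\begin{itemize}
\item $t^+:=\max\{t,0\}$, and $\|\cdot\|_q$ is the norm of $L^q(\RN)$.
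\item $a:=m/2$, and $\Hr$ is the space of radial functions in $H^1(\RN)$,
with the Hilbert norm
\[
\|u\|^2:=\irn\big(|\n u|^2+(V(x)+a)u^2\big).
\]
This is equivalent to the usual norm, because $V$ is bounded and nonnegative.
\item Radial functions are also regarded as functions of $r=|x|$.
\item $p\in(2,2^*)$ is a fixed exponent. The embedding
$\Hr\hookrightarrow L^p(\RN)$ is compact \cite{Str}.
\end{itemize}

\section{The existence result}

We begin by modifying $g$. For $s<0$ we put $g(s):=-as$. If $g(s_0)\le0$ for
some $s_0\ge\zeta$, we fix such an $s_0$ and put $g(s):=g(s_0)$ for $s>s_0$.
Otherwise $g>0$ on $[\zeta,+\infty)$ and we make no further change. In both
cases $g$ is continuous, ({\bf g2}) and ({\bf g4}) still hold, and by
({\bf g2-3}) there is $L>0$ such that
\begin{equation}\label{eq:g}
g(s)\ge-Ls\quad\hbox{for }s\ge0,\qquad
g(s)=o(s^{2^*-1})\quad\hbox{as }s\to+\infty.
\end{equation}
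From now on $G$ and $I$ refer to this function. We return to the original one
at the end of the proof.

Define the continuous nonnegative functions
\[
f(s):=\max_{t\le s}\big(g(t)+at\big),\qquad k(s):=f(s)-g(s)-as,
\]
and let $F$, $K$ be their primitives vanishing at $0$. The function $f$ is
nondecreasing, it vanishes on $(-\infty,\delta]$ for some $\delta>0$ by
({\bf g2}), and it is $o(s^{2^*-1})$ at $+\infty$. Hence
$f(s)\le C|s|^{2^*-1}$ and, for every $\eps>0$,
\begin{equation}\label{eq:f}
0\le f(s)\le\eps|s|^{2^*-1}+C_\eps|s|^{p-1}.
\end{equation}
By \eqref{eq:g} we also have
\begin{equation}\label{eq:k}
k(s)=0\quad\hbox{for }s\le0,\qquad
0\le k(s)\le C(s+s^{2^*-1})\quad\hbox{for }s\ge0.
\end{equation}
So $I=A-B$, where
\[
A(u):=\frac12\|u\|^2+\irn K(u),\qquad B(u):=\irn F(u)
\]
are of class $C^1$ on $\Hr$, with derivatives bounded on bounded sets. From
\eqref{eq:k}, from $0\le F(s)\le f(s)s\le C|s|^{2^*}$ and from the Sobolev
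inequality we get, for some $C_0>0$,
\begin{gather}
A(u)\ge\tfrac12\|u\|^2,\qquad\langle A'(u),u\rangle\ge\|u\|^2,\label{eq:A}\\
0\le B(u)\le\langle B'(u),u\rangle\le C_0\|\n u\|_2^{2^*}.\label{eq:B}
\end{gather}

Let $z(x):=\zeta\min\{1,(R+1-|x|)^+\}$. If $\omega_N$ denotes the volume of
the unit ball, then for $R\ge1$
\[
I(z)\le-G(\zeta)\,\omega_NR^N+CR^{N-1}+\frac{\zeta^2}2\int_{|x|\le R+1}V,
\]
and the last integral is $o(R^N)$ by ({\bf V3}). We fix $R$ so large that
$I(z)<0$, and we set
\begin{gather*}
M:=A(z),\qquad
\kappa:=\frac1N\left(1-\frac{\|(\n V(\cdot)\mid\cdot)^+\|_{N/2}}{2S}\right),\\
T:=2M+2C_0(2M/\kappa)^{2^*/2}.
\end{gather*}
Note that $\kappa>0$ by ({\bf V2}). Our functional is
\[
J(u):=A(u)-B(u)-\tfrac12\,d(u)^2,\qquad d(u):=(A(u)-T)^+.
\]
It is of class $C^1$ on $\Hr$, and
\[
J'(u)=\big(1-d(u)\big)A'(u)-B'(u).
\]

We use the mountain pass theorem \cite{AR} in the following standard form
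(see \cite[Chapter~2]{W}).

\begin{theorem}\label{th:MP}
Let $X$ be a Banach space, $J\in C^1(X,\R)$, $z\in X$ and $0<\rho<\|z\|$.
Suppose that $\inf_{\|u\|=\rho}J(u)>J(0)\ge J(z)$, and let
\[
c:=\inf_\gamma\max_{t\in[0,1]}J(\gamma(t)),
\]
where $\gamma$ ranges over the continuous paths in $X$ from $0$ to $z$. Then
there is a sequence $(u_n)_n$ such that $J(u_n)\to c$ and $J'(u_n)\to0$.
\end{theorem}

\begin{lemma}\label{le:geo}
There are $c\in(0,M]$ and $(u_n)_n\subset\Hr$ such that $J(u_n)\to c$ and
$J'(u_n)\to0$.
\end{lemma}

\begin{proof}
Near $0$ we have $d(u)=0$, so $J(u)\ge\frac12\|u\|^2-C_0\|u\|^{2^*}$. Moreover
$J(z)\le I(z)<0=J(0)$. Thus Theorem \ref{th:MP} applies, and $c>0$. Finally
$c\le M$, because $J(tz)\le A(tz)\le A(z)$ for $t\in[0,1]$.
\end{proof}

\begin{lemma}\label{le:PS}
If $J(u_n)\to c\le T$ and $J'(u_n)\to0$, then a subsequence of $(u_n)_n$
converges in $\Hr$ to some $u$ with $d(u)<1$.
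\end{lemma}

\begin{proof}
Since $J\le A-\frac12[(A-T)^+]^2$, the numbers $A(u_n)$ are bounded, and so
are the norms $\|u_n\|$. Passing to a subsequence, we have
$1-d(u_n)\to\mu\in\R$, and $u_n\to u$ weakly in $\Hr$, strongly in $L^p(\RN)$
and almost everywhere. Then
\begin{equation}\label{eq:mu}
\mu A'(u_n)-B'(u_n)\to0\quad\hbox{in }(\Hr)'.
\end{equation}
Suppose that $\mu\le0$. By \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:mu},
\[
0\le B(u_n)+|\mu|\,\|u_n\|^2\le\langle B'(u_n)-\mu A'(u_n),u_n\rangle\to0.
\]
If $\mu<0$, this gives $u_n\to0$ and so $\mu=1$. If $\mu=0$, then
$B(u_n)\to0$ and $A(u_n)\to T+1$, so $c=T+\frac12$. Both conclusions are
impossible, hence $\mu>0$.

By \eqref{eq:f} and H\"older's inequality,
\[
|\langle B'(u_n),u_n-u\rangle|\le C\eps+CC_\eps\|u_n-u\|_p
\]
for every $\eps>0$, so the left side tends to $0$. As $\mu>0$,
\eqref{eq:mu} yields $\langle A'(u_n),u_n-u\rangle\to0$. By weak convergence,
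this means that
\[
\|u_n-u\|^2+\irn k(u_n)(u_n-u)\to0.
\]
The integrand tends to $0$ almost everywhere. By \eqref{eq:k} it can be
negative only where $0<u_n<u$, so it is bounded below by the integrable
function $-C(u^2+|u|^{2^*})$. By Fatou's lemma the lower limit of the
integrals is nonnegative. Therefore $u_n\to u$ in $\Hr$, and $d(u)=1-\mu<1$.
\end{proof}

The next lemma is the half of the Pohozaev identity that we need. For radial
functions it follows from a classical computation.

\begin{lemma}\label{le:P}
If $u\in\Hr$, $\mu>0$ and $\mu A'(u)=B'(u)$, then
\[
\mu A(u)-B(u)\ge\kappa\mu\|\n u\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $W(r,s):=\frac12(V(r)+a)s^2+K(s)-F(s)/\mu$. On $(0,+\infty)$ the function
$u$ is continuous and is a weak solution of
\[
(r^{N-1}u')'=r^{N-1}\partial_sW(r,u),
\]
so it is of class $C^2$ there. By this equation,
$P(r):=r^N\big(\frac12(u')^2-W(r,u)\big)$ satisfies
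\[
P'(r)=r^{N-1}\Big[(u')^2-\tfrac12\,rV'(r)u^2
-N\big(\tfrac12(u')^2+W(r,u)\big)\Big].
\]
Since $|\n u|^2$ and $W(|x|,u)$ belong to $L^1(\RN)$, the function $P(r)/r$ is
integrable on $(0,+\infty)$. Hence $P$ tends to $0$ along some sequences
$r_j\to0$ and $R_j\to+\infty$. We integrate over $[r_j,R_j]$, use
$rV'(r)\le(\n V(x)\mid x)^+$ and let $j\to\infty$. This gives
\[
N\Big(A(u)-\frac{B(u)}\mu\Big)
\ge\|\n u\|_2^2-\frac12\irn(\n V(x)\mid x)^+u^2
\ge N\kappa\|\n u\|_2^2,
\]
where the last step follows from the H\"older and Sobolev inequalities.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Since $M\le T$, Lemmas \ref{le:geo} and \ref{le:PS} give $u\in\Hr$ such that
$J'(u)=0$, $J(u)=c\in(0,M]$ and $d:=d(u)<1$. In particular $u\neq0$.

We claim that $d=0$. Put $\mu:=1-d>0$, so that $\mu A'(u)=B'(u)$. By Lemma
\ref{le:P} and the identity $d\,A(u)=d\,(T+d)$,
\begin{equation}\label{eq:key}
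0\le\kappa\mu\|\n u\|_2^2\le\mu A(u)-B(u)=c-Td-\tfrac12d^2\le M-Td.
\end{equation}
Hence $d\le M/T\le\frac12$, so $\mu\ge\frac12$ and
$\|\n u\|_2^2\le2M/\kappa$. Using \eqref{eq:key} once more, together with
\eqref{eq:B}, we find
\[
A(u)\le2M+2B(u)\le2M+2C_0(2M/\kappa)^{2^*/2}=T.
\]
This proves the claim.

Thus $I'(u)=J'(u)=0$, that is,
\[
\irn\big((\n u\mid\n\varphi)+V(x)u\varphi\big)=\irn g(u)\varphi
\]
for all $\varphi\in\Hr$. Neither side changes when $\varphi$ is averaged over
rotations, so the same holds for all $\varphi\in H^1(\RN)$.

The choice $\varphi=\min\{u,0\}$ gives $\|\varphi\|^2=0$, so $u\ge0$. If $g$
was truncated at $s_0$, the choice $\varphi=(u-s_0)^+$ gives
$\|\n\varphi\|_2^2\le g(s_0)\irn\varphi\le0$, so $u\le s_0$. Therefore $u$
solves the equation with the original nonlinearity. Finally, by \eqref{eq:g},
\[
-\Delta u+(\|V\|_\infty+L)u\ge0
\]
in the weak sense. By the strong maximum principle (see
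\cite[Theorem~8.18]{GT}), a nonnegative, nonzero function in $H^1(\RN)$ with
this property has a positive essential infimum on every ball. Hence $u>0$.
\end{proof}

\end{document}
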